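\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sq}{\square}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
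\numberwithin{equation}{section}

\title[Free Deterministic Equivalents and Outliers]{Free Deterministic Equivalents, Outliers, and Strong Freeness of Randomly Rotated Rectangular Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Speicher and Vargas proved that a block-diagonal Haar rotation makes two families of deterministic matrices asymptotically free over the block projections, for a fixed number of blocks of comparable sizes. We prove a non-asymptotic version of this theorem which controls the spectrum and allows any number of blocks of any sizes.

Let $N$ be the dimension and $n$ the size of the smallest block. A self-adjoint polynomial in block Haar unitaries, block GUE matrices and deterministic contractions has an eigenvalue further than $\eps$ from the spectrum of its free deterministic equivalent with probability at most $2Ne^{-cn\eps^2}$, where $c$ depends only on the polynomial. The resulting rate $\sqrt{\log N/n}$ is optimal for every number of blocks, and it improves the known rate even for a single block. The reverse inclusion of spectra obeys the same bound for $\eps\ge Cn^{-1/2}\log n$. Hence strong asymptotic freeness with amalgamation holds when $n/\log N\to\infty$, and this threshold is sharp.

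The main tool is a resummation of the genus expansion over the bases of a binary matroid.
\end{abstract}

\maketitle

\section{Introduction}

Since Voiculescu's work \cite{Vo91}, free operators have served as models for large independent random matrices. Benaych-Georges \cite{Be} extended this picture to rectangular matrices by amalgamating over an algebra $\cD$ of projections. In that setting Speicher and Vargas \cite{SV} introduced the \emph{free deterministic equivalent} of a matrix model: the deterministic matrices are kept, and the random ones are replaced by $\cD$-free operators. Their main theorem \cite[Theorem 2.7]{SV} justifies this replacement for matrices rotated by a Haar unitary with $k$ diagonal blocks. It is a limit theorem for moments, in which $k$ is fixed and every block occupies a positive fraction of the dimension $N$.

A free deterministic equivalent exists for each finite $N$, so one can ask how accurate it is, and how small the blocks may be before it fails. Let $n$ be the size of the smallest block. We will see that, with high probability,
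\begin{itemize}
\item all eigenvalues lie within $C\sqrt{\log N/n}$ of the spectrum of the free deterministic equivalent, and this order cannot be improved for any $k$;
\item the Hausdorff distance of the two spectra is at most $C(\sqrt{\log N}+\log n)/\sqrt n$.
\end{itemize}
The constants depend only on the polynomial defining the model. The deterministic matrices are only required to be contractions.

Results of this kind start with Haagerup and Thorbj\o rnsen \cite{HT05} and, for Haar and deterministic matrices with $k=1$, with Collins and Male \cite{CM}. The closest quantitative results known to us are the following.

For $k=1$, Parraud \cite[Corollary 1.2]{Pa2} excludes outliers at distance $N^{-\alpha}$ for every $\alpha<1/2$. Chen, Garza-Vargas and van Handel \cite{CGvH} bound the norm of polynomials in Haar unitaries with a tail $\frac{N}{c\eps}\exp(-cN\eps^2/\log^2(N\eps^2))$, and without the logarithm for Gaussian matrices. They allow tensor coefficients of very large dimension, which we do not, but no deterministic matrices acting on the same space as the random ones.

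A growing number of \emph{Gaussian} blocks is covered by the theory of intrinsic freeness \cite{BBvH,BCSvH}; see also \cite{JLNP} for operator-valued limits. For models which are linear in the Gaussians, it locates the spectrum up to $n^{-1/4}(\log N)^{3/4}$, which requires $n\gg\log^3N$. Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW} recently reached $n\gg\log N$ for the upper bound on the norm, with error $(\log N/n)^{1/3}$. These results apply to far more general Gaussian covariances than ours. For block models we obtain the optimal exponent $1/2$, also inside the gaps of the spectrum, for all polynomials, and for Haar unitaries.

The plan is the following.

Section 2 fixes the framework and states the main theorem.

Section 3 contains the central step, an inequality between Gaussian and semicircular expectations from which both spectral inclusions will follow.

Section 4 shows by an example that the rate and the threshold are sharp.

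Section 5 proves the main theorem, first for Gaussian matrices and then, by a coupling, for Haar unitaries.

The Appendix gives a lower bound, independent of $N$, for the spectral mass of a free deterministic equivalent. It is needed for the reverse inclusion.

\section{Strong Freeness in Rectangular Spaces}

\subsection{Preliminaries}

Let $N=N_1+\dots+N_k$ and $n=\min_iN_i$. Let $P_1,\dots,P_k\in M_N=M_N(\C)$ be the projections onto the summands of $\C^N=\C^{N_1}\oplus\dots\oplus\C^{N_k}$, and let $\cD$ be their span. The trace-preserving conditional expectation onto $\cD$ is
\[
\bF(Y)=\sum_{i=1}^kN_i^{-1}\Tr(P_iY)P_i .
\]
A \emph{block Haar unitary} is a direct sum of independent Haar unitary matrices of sizes $N_1,\dots,N_k$. A \emph{block GUE matrix} is a direct sum of independent GUE matrices of these sizes, the entries of the $i$-th block having variance $1/N_i$.

Let $\mathcal C$ be a tracial $W^*$-probability space generated by Haar unitaries $u_1,\dots,u_r$ and standard semicirculars $s_1,\dots,s_r$, all $*$-free. The amalgamated free product $M_N*_{\cD}(\cD\otimes\mathcal C)$ has a faithful trace, and we write $\bF$ also for its conditional expectation onto $\cD$.

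Fix a self-adjoint non-commutative $*$-polynomial $p$ in $3r$ variables. Take block Haar unitaries $U_j$ and block GUE matrices $W_j$, all independent, and deterministic $A_j\in M_N$ with $\|A_j\|\le1$. The $A_j$ need not be block diagonal. The matrix model and its free deterministic equivalent are
\begin{align*}
X&=p(U_1,\dots,U_r,W_1,\dots,W_r,A_1,\dots,A_r),\\
X^\sq&=p(u_1,\dots,u_r,s_1,\dots,s_r,A_1,\dots,A_r).
\end{align*}

\subsection{The Main Theorem}

\begin{theorem}\label{main}
There are $c,C>0$, depending only on $p$, such that the following holds for all $k$, all $N_1,\dots,N_k$, all contractions $A_1,\dots,A_r$ and all $\eps\in(0,1]$.
\begin{itemize}
\item[i)] $\PP\big(\spec X\not\subset\spec X^\sq+[-\eps,\eps]\big)\le2Ne^{-cn\eps^2}$.
\item[ii)] $\PP\big(\spec X^\sq\not\subset\spec X+[-\eps,\eps]\big)\le2Ne^{-cn\eps^2}$, provided that $\eps\ge Cn^{-1/2}\log n$.
\item[iii)] $\PP\big(\|\bF(X)-\bF(X^\sq)\|>\eps\big)\le2Ne^{-cn\eps^2}$.
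\end{itemize}
\end{theorem}

The proof is postponed to the last section. Part i) is optimal, by Proposition \ref{sharp}. The proviso in ii) is no restriction when $\log N\ge\log^2n$, since the bound is then trivial for smaller $\eps$. Otherwise it costs at most a factor $\sqrt{\log n}$ in the rate, and we do not know whether it can be removed. We make no claim of optimality for iii).

\subsection{Randomly Rotated Matrices}

Write $U=U_1$ and $u=u_1$. Since $u$ commutes with $\cD$ and $\bF(u)=0$, the algebras $M_N$ and $uM_Nu^*$ are $\cD$-free, and conjugation by $u$ preserves $\cD$-distributions. Theorem \ref{main} and the Borel--Cantelli lemma give the following strong form of \cite[Theorem 2.7]{SV}. Here $d_H$ is the Hausdorff distance.

\begin{corollary}\label{cor}
For each $N$ choose a block decomposition, in such a way that $n/\log N\to\infty$. Let $\cD_1^{(N)},\cD_2^{(N)}$ be tuples of deterministic $N\times N$ matrices, of fixed length and uniformly bounded norms. For a self-adjoint $*$-polynomial $p$ put
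\[
X_N=p\big(\cD_1^{(N)},U\cD_2^{(N)}U^*\big),\qquad X_N^\sq=p\big(\cD_1^{(N)},u\cD_2^{(N)}u^*\big).
\]
Then almost surely, for all large $N$,
\[
\|\bF(X_N)-\bF(X_N^\sq)\|+d_H(\spec X_N,\spec X_N^\sq)\le C\,\frac{\sqrt{\log N}+\log n}{\sqrt n}\longrightarrow0 .
\]
In particular $\|X_N\|-\|X_N^\sq\|\to0$.
\end{corollary}

\begin{remark}
If $k$ is fixed, $N_i/N\to c_i>0$, and each tuple has a limiting $\cD$-distribution, then $\bF(X_N^\sq)$ converges and we recover the theorem of Speicher and Vargas. Their statement assumes no norm bound, but it reduces to the bounded case. Indeed, truncating singular values at a high level changes matrices with bounded moments by a uniformly small amount in each normalized Schatten norm, and H\"older's inequality applies to both models.
\end{remark}

\begin{remark}
The model $\sum_iH_iU_iT_iU_i^*H_i^*$ of \cite[(1.1)]{SV} equals $HUTU^*H^*$, where $H$ is the block row of the $H_i$ and $T=\bigoplus_iT_i$. This is the same polynomial for every number of summands. So Theorem \ref{main} applies with absolute constants whenever $\|\sum_iH_iH_i^*\|\le1$ and the $T_i$ are self-adjoint contractions.
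\end{remark}

\section{A Comparison Inequality}

Parraud \cite{Pa1} expanded GUE expectations in terms of difference quotients evaluated at correlated semicirculars, and Jekel \cite{Je} gave a combinatorial account of that expansion. It is built one genus at a time. We use the same kind of objects, but extract the whole genus in one step. The term of genus $g$ then carries the factor $1/(2g)!$, which is the source of the sharp rate.

\subsection{Gaussian and Semicircular Words}

In the $i$-th block take a basis of the Hermitian matrices which is orthonormal for $\Tr(YY')$, and multiply it by $N_i^{-1/2}$. Let $(H_a)$ be the union of these families. Then
\begin{equation}\label{cov}
\sum_aH_aYH_a=\bF(Y),\qquad
\sum_aH_a\otimes H_a=\E_\theta\sum_{b,b'=1}^ND_\theta E_{bb'}\otimes D_\theta E_{b'b}.
\end{equation}
Here the $E_{bb'}$ are the matrix units, and $D_\theta=\sum_i\theta_iN_i^{-1/2}P_i$ with independent uniform signs $\theta_i$. Note that $\|D_\theta\|=n^{-1/2}$.

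With independent standard Gaussians $g_{a,j}$, and free standard semicirculars $\sigma_{a,j}$ in a space with faithful trace $\tau$, we put
\begin{equation}\label{model}
W_j=\sum_ag_{a,j}H_a,\qquad s_j=\sum_aH_a\otimes\sigma_{a,j},\qquad \bE=\mathrm{id}\otimes\tau .
\end{equation}
The $W_j$ are independent block GUE matrices. The $s_j$ form an $M_N$-valued semicircular family with covariance $\delta_{jj'}\bF$. Hence they have the same joint distribution with $M_N$ as the $s_j$ of Section 2, see \cite{NSS}. As the traces are faithful, norms and spectra agree as well. In particular $\|s_j\|=2$.

A \emph{correlation matrix} is a real positive semidefinite matrix $\Gamma$ with unit diagonal. Given $\Gamma$, we define correlated copies $W^\alpha$ and $s^\alpha$ of the tuples $W$ and $s$ by \eqref{model}, using Gaussian and semicircular families $g^\alpha_{a,j}$ and $\sigma^\alpha_{a,j}$ with covariance $\delta_{aa'}\delta_{jj'}\Gamma_{\alpha\alpha'}$.

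Consider a word in the letters $W_j^\alpha$, with deterministic matrices between the letters. By Wick's formula its expected trace is
\begin{equation}\label{wick}
\sum_\pi\val(\pi)\prod_{e\in\pi}\mathrm{wt}(e).
\end{equation}
Here $\pi$ runs over the pairings of the letters, and a pair joining $W_j^\alpha$ to $W_{j'}^{\alpha'}$ has weight $\delta_{jj'}\Gamma_{\alpha\alpha'}$. The number $\val(\pi)$ is obtained by putting the same $H_a$ at the two ends of each pair, taking $\Tr$, and summing over all indices $a$. For the same word in the $s_j^\alpha$, the value of $\Tr\otimes\tau$ is the sum \eqref{wick} restricted to non-crossing $\pi$ \cite{NS}.

\subsection{Pairings and Bases}

We place the letters on a circle. A set of pairs $B\subset\pi$ cuts the circle into $2|B|$ arcs. We number the endpoints of $B$ consecutively and give each arc the number of the endpoint preceding it. Then $B$ defines an involution $\beta$ of $\{1,\dots,2|B|\}$. With $\gamma=(1,2,\dots,2|B|)$, the cycles of $\beta\gamma$ are the \emph{faces} of $B$. The empty pairing has one face.

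Apply the second identity in \eqref{cov} to each pair in $B$, with independent signs, and sum over the indices $b,b'$. This gives a product of traces, one for each face, in which arc $i$ is followed by a matrix $D_\theta$ and then by arc $\beta\gamma(i)$. We call this \emph{contracting} $B$. If $B$ has one face, the result is the trace of a single new word. The pairs in $\pi\setminus B$ form a pairing $\pi/B$ of its letters, and
\begin{equation}\label{contract}
\val(\pi)=\E_\theta\val(\pi/B).
\end{equation}
Taking $k=1$ and all deterministic matrices equal to $1$, and comparing powers of $N$ in \eqref{contract}, we see that $\pi$ and $\pi/B$ have equally many faces.

The \emph{crossing matrix} $I_\pi$ is the symmetric matrix over $\mathbb F_2$, indexed by the pairs of $\pi$, whose entry is $1$ exactly when the two pairs cross. Its diagonal is zero, so its rank is even. A theorem of Cohn and Lempel \cite{CL} states that
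\begin{equation}\label{CL}
\#\{\text{faces of }\pi\}=1+\dim\ker I_\pi .
\end{equation}

We now apply the greedy algorithm with random priorities to the columns of $I_\pi$. This device underlies the Brydges--Kennedy--Abdesselam--Rivasseau forest formula, which Abdesselam and Anderson \cite{AA} used to count planar maps, and its extension to matroids by Faris \cite{Fa}. What matters here is that the resulting weights are correlations between arcs.

\begin{lemma}\label{unity}
To each one-face pairing $\beta$ and each $t\in[0,1]^\beta$ one can assign a correlation matrix $\Gamma^{\beta,t}$, indexed by the arcs of $\beta$ and continuous in $t$, such that for every pairing $\pi$
\[
\sum_B\int_{[0,1]^B}\prod_{e\in\pi\setminus B}\Gamma^{\beta,t}(e)\,dt=
\begin{cases}1&\text{if $\pi$ has a crossing,}\\0&\text{otherwise.}\end{cases}
\]
The sum is over the non-empty one-face sets $B\subset\pi$ for which $\pi/B$ is non-crossing, $\beta$ is the involution of $B$, and $\Gamma^{\beta,t}(e)$ is the entry at the two arcs containing the ends of $e$. All these $B$ have even cardinality.
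\end{lemma}

\begin{proof}
By \eqref{CL}, $B$ has one face if and only if $I_B$ is invertible. In that case $I_\pi$ and $I_{\pi/B}$ have kernels of the same dimension, so $\rank I_{\pi/B}=\rank I_\pi-|B|$. Thus $\pi/B$ is non-crossing if and only if $|B|=\rank I_\pi$. This proves the last assertion and settles the case of non-crossing $\pi$.

Let $\pi$ have a crossing. The sets $B$ in the sum are exactly those which index a basis of the column space of $I_\pi$. One direction is clear. Conversely, let the columns in $B$ be a basis. By symmetry the rows in $B$ form a matrix of rank $|B|$. Its columns are spanned by those of $I_B$, so $I_B$ is invertible.

For an arc $i$ define $v_i\in\mathbb F_2^B$ by setting $v_i(f)=1$ exactly when the endpoints $f_1<f_2$ of $f$ satisfy $f_1\le i<f_2$. Put $z_i=I_B^{-1}v_i$ and
\[
\Gamma^{\beta,t}_{ii'}=\min\{t_f:\ z_i(f)\ne z_{i'}(f)\},\qquad\min\emptyset=1 .
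\]
This depends only on $\beta$ and $t$. It is the measure of the set of $y\in[0,1]$ such that $z_i$ and $z_{i'}$ agree on $\{f:t_f\le y\}$. So $\Gamma^{\beta,t}$ is an average of matrices of equivalence relations, and hence a correlation matrix.

Let $B$ be a basis, and let $e\notin B$ have its ends in the arcs $i,i'$. The column of $e$, restricted to the rows in $B$, is $v_i+v_{i'}$. Therefore its coordinate vector in the basis $B$ is $z_i+z_{i'}$.

Give all $e\in\pi$ independent uniform labels $t_e\in[0,1]$. Almost surely there is exactly one basis $B$ such that every column outside $B$ is a combination of columns in $B$ with larger labels. It is found by reading the columns in decreasing order of their labels and keeping those not spanned by the earlier ones. For a fixed basis $B$, this event says that $t_e<\Gamma^{\beta,t}(e)$ for all $e\notin B$. Its probability is the integral in the statement, and these probabilities add up to $1$.
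\end{proof}

For instance, the sixth moment of a GUE matrix has $10$ pairings of genus one. There are $15$ ways to place two crossing pairs $B$. The third pair has integrated weight $1$ in six cases, $1/2$ in six cases and $1/3$ in three cases, for a total of $10$.

\subsection{The Inequality}

Let $\cP$ be the $*$-algebra of polynomials in self-adjoint variables $Z_1,\dots,Z_r$ with coefficients in $M_N$, spanned by the monomials $Y_0Z_{j_1}Y_1\cdots Z_{j_d}Y_d$ with $Y_i\in M_N$. For $\bj\in\{1,\dots,r\}^m$, the difference quotient $\partial_\bj:\cP\to\cP^{\otimes(m+1)}$ is given on monomials by
\[
\partial_\bj w=\sum_{w=w_0Z_{j_1}w_1\cdots Z_{j_m}w_m}w_0\otimes\dots\otimes w_m .
\]
For $m=0$ it is the identity.

\begin{definition}
A \emph{test} $\Lambda$ of order $m$ consists of a correlation matrix $\Gamma$ indexed by $\{0,\dots,m\}$, a permutation $\omega$ of this set, and $T_0,\dots,T_m\in M_N$ with $\Tr|T_0|\le1$ and $\|T_1\|,\dots,\|T_m\|\le1$. It defines the linear functionals
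\begin{align*}
\Lambda(Q_0\otimes\dots\otimes Q_m)&=\E\Tr\prod_{i=0}^mT_i\,Q_{\omega(i)}(W^{\omega(i)}),\\
\Lambda^\sq(Q_0\otimes\dots\otimes Q_m)&=(\Tr\otimes\tau)\prod_{i=0}^mT_i\,Q_{\omega(i)}(s^{\omega(i)}).
\end{align*}
For $Q\in\cP$ and $q>0$ we put
\[
|Q|_m=\sup_{\Lambda,\bj}|\Lambda(\partial_\bj Q)|,\qquad \|Q\|_q=\sup_{m\ge0}\frac{m!}{q^m}|Q|_m ,
\]
where $\Lambda$ has order $m$ and $\bj$ has length $m$. Using $\Lambda^\sq$ instead gives $|Q|_m^\sq$ and $\|Q\|_q^\sq$.
\end{definition}

These quantities are finite, because $\partial_\bj Q=0$ for $m>\deg Q$. Moreover $|Q|_0=\|\E Q(W)\|$ and $|Q|_0^\sq=\|\bE Q(s)\|$.

\begin{theorem}\label{comp}
Let $Q\in\cP$, $q>0$ and $\Delta=\cosh\big(\frac{rq^2}{2n}\big)-1$. Then
\[
\big|\,\|Q\|_q-\|Q\|_q^\sq\big|\le\Delta\|Q\|_q^\sq
\qquad\text{and}\qquad
\|\E Q(W)-\bE Q(s)\|\le\Delta\|Q\|^\sq_q .
\]
\end{theorem}

\begin{proof}
We claim that for every test $\Lambda$ of order $m$ and every $\bj$,
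\begin{equation}\label{step}
|\Lambda(\partial_\bj Q)-\Lambda^\sq(\partial_\bj Q)|\le\sum_{g\ge1}\binom{m+4g}{m}(4g-1)!!\Big(\frac rn\Big)^{2g}|Q|^\sq_{m+4g}.
\end{equation}
Since $(4g-1)!!/(4g)!=2^{-2g}/(2g)!$, the right-hand side is at most $\frac{q^m}{m!}\Delta\|Q\|_q^\sq$. So \eqref{step} implies both assertions.

By \eqref{wick}, $\Lambda(\partial_\bj Q)$ is a sum over a monomial of $Q$, a set $S$ of $m$ of its letters with indices $\bj$, and a pairing $\pi$ of the other letters. These letters lie on the circle in the order prescribed by $\omega$. The non-crossing $\pi$ contribute $\Lambda^\sq(\partial_\bj Q)$. We obtain the difference by multiplying each term by the expression in Lemma \ref{unity}. This introduces a sum over sets $B$ with $|B|=2g\ge2$. Call a letter \emph{marked} if it lies in $S$ or is an end of a pair in $B$.

The \emph{type} of $(S,B)$ records $g$ and, with the $m+4g$ marked letters numbered from left to right in the monomial, which of them lie in $S$, how $B$ pairs the others, and the index carried by each pair. There are at most $\binom{m+4g}{m}(4g-1)!!\,r^{2g}$ types for a given $g$. The type determines the sequence $\bj'$ of indices of the marked letters. As $\omega$ is fixed, it also determines $\beta$, and thus whether $B$ has one face.

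Fix a type with one face. The marked letters cut the monomial into pieces, numbered $0,\dots,m+4g$. For each piece $i$, the type determines the tensor factor $\alpha(i)$ of $\partial_\bj Q$ and the arc $a(i)$ of $B$ which contain it. It also determines the product of the Wick weights of the pairs in $B$, a number $\vartheta\in[-1,1]$. Any other pair, joining letters $Z_j$ and $Z_{j'}$ in the pieces $i$ and $i'$, now has the weight $\delta_{jj'}\Gamma'_{ii'}$, where
\[
\Gamma'_{ii'}=\Gamma_{\alpha(i)\alpha(i')}\,\Gamma^{\beta,t}_{a(i)a(i')} .
\]
By the Schur product theorem, $\Gamma'$ is a correlation matrix.

Contracting $B$ gives a single trace. In it the pieces appear in an order determined by the type, and they alternate with $T_0,\dots,T_m$ and $4g$ matrices $D_\theta$. Multiply each $D_\theta$ by $\sqrt n$ and rotate the trace so that $T_0$ comes first. Together with $\Gamma'$, this arrangement is a test $\Lambda_{t,\theta}$ of order $m+4g$. It depends neither on the monomial nor on the positions of the marked letters.

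For fixed $S$ and $B$, the pairing $\pi/B$ runs through all non-crossing pairings of the new word. We use \eqref{contract} and the free Wick formula, and then sum over the positions of the marked letters and over the monomials. The total contribution of the type is
\[
\vartheta\,n^{-2g}\int_{[0,1]^{2g}}\E_\theta\,\Lambda_{t,\theta}^\sq(\partial_{\bj'}Q)\,dt .
\]
Its modulus is at most $n^{-2g}|Q|_{m+4g}^\sq$, which proves \eqref{step}.
\end{proof}

\section{An Example}

Before proving Theorem \ref{main} we show that part i) cannot be improved, whatever the number of blocks. The model is
\[
X=A+\Pi(U+U^*)\Pi,
\]
where $U$ is a block Haar unitary, $A$ is a self-adjoint contraction and $\Pi$ is a projection.

\begin{proposition}\label{sharp}
There are $c>0$ and $n_0$ with the following property. For all $k\ge1$ and $N_1=\dots=N_k=n\ge n_0$ one can choose $A$ and $\Pi$ so that, with probability at least $1/2$, some eigenvalue of $X$ has distance at least $c\min(1,\sqrt{\log N/n})$ from $\spec X^\sq$.
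\end{proposition}

\begin{proof}
The product of two free projections of trace $\alpha\le1/2$ has norm $2\sqrt{\alpha(1-\alpha)}$. So if $\Pi$ is block diagonal, of rank at most $l\le n/2$ in each block, then
\begin{equation}\label{corner}
\|\Pi u\Pi\|\le2\sqrt{l/n}.
\end{equation}

Suppose first that $k\ge n$. Let $A=0$, and let $\Pi$ project onto the first basis vector of every block. Then $\|X^\sq\|\le4/\sqrt n$. Among the eigenvalues of $X$ are $k$ independent copies of $2\Re z_1/|z|$, where $z$ is a standard Gaussian vector in $\C^n$. For $0\le t\le1/4$, the independent events $\Re z_1\ge4t\sqrt n$ and $|z|^2-(\Re z_1)^2\le2n$ together imply $\Re z_1/|z|\ge t$. Hence this inequality has probability at least $ce^{-Cnt^2}$. Take $t=c'\min(1,\sqrt{\log k/n})$ with $c'$ small. Then $X$ has an eigenvalue at least $2t$ with probability at least $1-e^{-c\sqrt k}$. Since $4/\sqrt n\le t$ for large $n$, and $\log N\le2\log k$, the claim follows.

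Now let $k<n$ and $l=\lfloor n^{1/14}\rfloor$. Put $\Pi=\sum_{j\le l}E_{jj}$ and $A=\sum_{j\le l}\frac jlE_{jj}$. Let $Y=\Pi Y\Pi$ be self-adjoint with $\|Y\|\le C\sqrt{l/n}$. The element $S=\sum_{i\ne j}\frac{l}{i-j}E_{ii}YE_{jj}$ is skew-adjoint, $\|S\|\le l^3\|Y\|$, and $[S,A]=-\sum_{i\ne j}E_{ii}YE_{jj}$. Since $l^7/n\le n^{-1/2}$, we get
\begin{equation}\label{diag}
e^S(A+Y)e^{-S}=A+\sum_{j\le l}E_{jj}YE_{jj}+O(n^{-1/2}).
\end{equation}
By \eqref{corner} and \eqref{diag}, $\spec X^\sq$ lies within $O(n^{-1/2})$ of $\{0,1/l,\dots,1\}$.

The first $l$ columns of the first block of $U$ can be realized as $G(G^*G)^{-1/2}$, where $G$ is an $n\times l$ complex Gaussian matrix with entries of variance $1/n$. With probability tending to one, both $G^*G-1$ and the top $l\times l$ corner of $G$ have norm $O(\sqrt{l/n})$. Then $\Pi U\Pi$ differs from that corner by $O(l/n)$. Consequently, with probability tending to one, \eqref{diag} applies to $X$ and
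\[
c\sqrt{\log l/n}\le\max_{j\le l}\Re U_{jj}\le C\sqrt{l/n}=o(1/l).
\]
By \eqref{diag}, $X$ has an eigenvalue $j/l+2\Re U_{jj}+O(n^{-1/2})$ for each $j\le l$. We conclude by noting that $\log N\le2\log n\le C\log l$.
\end{proof}

The first case also shows that the threshold in Corollary \ref{cor} is sharp. If $n\to\infty$ and $n\le C\log N$, then $\|\Pi U\Pi U^*\Pi\|\ge t^2$ stays away from zero with probability tending to one, whereas $\|\Pi u\Pi u^*\Pi\|\le4/n$.

\section{Strong $\cD$-freeness of Gaussian and Haar Unitary Matrices}

This section proves Theorem \ref{main}. We first treat a class of Gaussian polynomials whose degree may grow, and then approximate Haar unitaries by such polynomials.

Call a monomial in $\cP$ \emph{normalized} if all its coefficient matrices are contractions. For $K\ge1$, call $\Psi\in\cP$ \emph{$K$-admissible} if it can be written as $\sum_wa_ww$, with normalized monomials $w$ and scalars $a_w$, so that
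\[
\psi(\rho):=\sum_w|a_w|\rho^{\deg w}\le Ke^{K\rho}\qquad\text{for all }\rho\ge0 .
\]
From now on $c,C>0$ depend only on $K$ and $r$, and may change from line to line. By convexity, $\psi'(\rho)\le\psi(\rho+1)$. So on tuples of norm at most $3$, $\Psi$ is $C$-Lipschitz in operator norm and bounded by $K_1:=Ke^{3K}$.

\begin{theorem}\label{gauss}
Let $\Psi$ be self-adjoint and $K$-admissible, of degree at most $K\log n$. Then the three assertions of Theorem \ref{main} hold for $X=\Psi(W)$ and $X^\sq=\Psi(s)$, with constants depending only on $K$ and $r$.
\end{theorem}

In proving Theorems \ref{main} and \ref{gauss} we may assume that
\begin{equation}\label{large}
n\eps^2\ge C_0\log(2N)
\end{equation}
with $C_0$ as large as we wish, since otherwise the bounds are trivial for $c\le1/C_0$. Then $n$ is large and $1/\eps\le\sqrt n$. It is also enough to prove the assertions with $C\eps$ in place of $\eps$ in the events, and with $CN^Ce^{-cn\eps^2}$ as the bound.

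\subsection{Test Functions}

Let $y=(y^0,\dots,y^m)$ consist of self-adjoint $r$-tuples in a $C^*$-algebra containing $M_N$ unitally. Evaluate the factor $\alpha$ of $\partial_\bj Q$ at $y^\alpha$, and let $\|\partial_\bj Q\|_y$ be the projective tensor norm of the result. For every test,
\begin{equation}\label{proj}
|\Lambda^\sq(\partial_\bj Q)|\le\|\partial_\bj Q\|_{(s^\alpha)},\qquad
|\Lambda(\partial_\bj Q)|\le\E\|\partial_\bj Q\|_{(W^\alpha)} .
\end{equation}
If $\|y_j^\alpha\|\le R$ for all $\alpha$ and $j$, then $\|\partial_\bj\Psi\|_y\le\psi^{(m)}(R)/m!$. For $m\ge1$ we have $\psi^{(m)}(2)/m!\le\psi(2+m)m^{-m}$, so $\|\Psi\|^\sq_{e^K}\le Ke^{2K}$. By Theorem \ref{comp}, every $K$-admissible $\Psi$, of any degree, therefore satisfies
\begin{equation}\label{mean}
\|\E\Psi(W)-\bE\Psi(s)\|\le Cn^{-2}.
\end{equation}

\begin{lemma}\label{der}
Let $\Psi$ be self-adjoint and $K$-admissible. Let $\|y_j^\alpha\|\le R$ with $R\ge3$, and put $\Sigma=\bigcup_\alpha\spec\Psi(y^\alpha)$. Let $h$ be a polynomial with $|h(z)|\le L(1+\dist(z,\Sigma))^q$ on $\C$, where $q\ge1$. Then, with $C_1$ depending only on $K$,
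\[
\|\partial_\bj h(\Psi)\|_y\le6qL\,e^{Kq(R-3)}\frac{(C_1q)^m}{m!}.
\]
\end{lemma}

\begin{proof}
The case $m=0$ is the spectral theorem, so let $m\ge1$. We work in the Banach algebra given by the projective tensor product of $m+1$ copies of the $C^*$-algebra. For $Q\in\cP$ define an upper triangular matrix $\mathsf M(Q)$ over this algebra. For $\alpha\le\alpha'$, its entry is $\partial_{(j_{\alpha+1},\dots,j_{\alpha'})}Q$, evaluated at $y^\alpha,\dots,y^{\alpha'}$ and placed in the factors $\alpha,\dots,\alpha'$. By the Leibniz rule, $\mathsf M$ is a unital homomorphism. So we have to bound the $(0,m)$ entry of $h(\mathsf M(\Psi))$.

Put $\rho=m/q$ and $\delta=2K\rho e^{K(R+1+\rho)}$. Then $\psi(R+\rho)-\psi(R)\le\delta/2$ and $\psi(R)\le\delta/\rho$. The spectrum of $\mathsf M(\Psi)$ lies in $\Sigma$. For $\dist(z,\Sigma)\ge\delta$, expand $(z-\mathsf M(\Psi))^{-1}$ in the strictly triangular part of $\mathsf M(\Psi)$. The norm of its $(0,m)$ entry is at most
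\[
\sum_{l\ge1}\delta^{-l-1}\sum_{\substack{m_1+\dots+m_l=m\\ m_i\ge1}}\ \prod_{i=1}^l\frac{\psi^{(m_i)}(R)}{m_i!}
\le\rho^{-m}\sum_{l\ge1}\frac{(\psi(R+\rho)-\psi(R))^l}{\delta^{l+1}}\le\frac{\rho^{-m}}\delta .
\]
We use Cauchy's formula on the boundary of $\Sigma+[-\delta,\delta]+i[-\delta,\delta]$. This set is a finite union of disjoint rectangles of height $2\delta$ and width at least $2\delta$. So its boundary has length at most $8(\psi(R)+\delta)\le8\delta(1+q)$. On the boundary we have $\delta\le\dist(z,\Sigma)\le2\delta$, and hence
\[
|h(z)|\le L(1+2\delta)^q\le Le^{Kq(R-3)+Cq\rho}.
\]
The entry is thus at most $6qLe^{Kq(R-3)}e^{Cm}(q/m)^m$, and $m^m\ge m!$.
\end{proof}

\begin{lemma}\label{needle}
For $|\lambda|\le K_1$, $\eps\in(0,1]$ and $q\ge1$ there is a polynomial $h$, non-negative on $\R$, such that
\begin{itemize}
\item[a)] $h(t)\ge ce^{cq\eps}$ for real $t$ with $|t-\lambda|\le\eps/4$;
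\item[b)] $|h(z)|\le(1+|z-t|)^q$ for all $z\in\C$ and all real $t$ with $\eps\le|t-\lambda|\le2K_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $l=\lfloor q/24\rfloor$, and let $\mathsf T_{2l}$ be the Chebyshev polynomial of degree $2l$. Since it is even, the formula
\[
h(z)=\mathsf T_{2l}(\zeta)^2,\qquad\zeta^2=\frac{(z-\lambda)^2-\eps^2/4}{16K_1^2},\quad\Re\zeta\ge0,
\]
defines the square of a real polynomial in $z$. In case a) we have $\zeta=\pm i\eta$ with $\eps/(10K_1)\le\eta\le1/8$. Then $h(t)=\cosh^2(2l\operatorname{arsinh}\eta)$, which gives the claim.

In case b), the value $\zeta_0$ corresponding to $t$ lies in $(0,1/2]$, and $|t-\lambda|\le5K_1\zeta_0$. With $a=|\zeta-\zeta_0|$ and $b=|z-t|$ we get
\[
a\max(a,\zeta_0)\le|\zeta^2-\zeta_0^2|\le\frac{b(b+10K_1\zeta_0)}{16K_1^2}\le b\max(b,\zeta_0),
\]
so $a\le b$. Both numbers $\zeta\pm\sqrt{\zeta^2-1}$ have modulus at most $1+6a$. For $a\le1/4$ this holds because they have modulus $1$ at $\zeta_0$ and derivative bounded by $3$ on $|\zeta|\le3/4$. For $a\ge1/4$ it follows from the bound $2|\zeta|+1$. As $\mathsf T_{2l}(\zeta)$ is the mean of their $2l$-th powers, $|h(z)|\le(1+6b)^{4l}\le(1+b)^q$.
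\end{proof}

\subsection{Gaussian Matrices}

We need two standard facts. First, a GUE matrix of size $M$ has norm larger than $2+t$ with probability at most $2Me^{-Mt^2/2}$ \cite[Section 3]{HT03}. For correlated copies $W^0,\dots,W^m$ put $R=\max(3,\max_{\alpha,j}\|W^\alpha_j\|)$. A union bound and a summation over the events $2+l<R\le3+l$ give
\begin{equation}\label{tail}
\E\big[e^{bR}1_{R>3}\big]\le C(m+1)Ne^{-n/4}\qquad\text{for }0\le b\le n/16 .
\end{equation}
Let $\mathcal G$ be the event that $\|W_j\|\le3$ for all $j$. Its complement has probability at most $CNe^{-n/4}$.

Second, we use Gaussian concentration \cite{Le,Ma}. A real $1$-Lipschitz function of a standard Gaussian vector $g$ has variance at most $1$, and deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2}$. Moreover, for every Borel set $S$,
\begin{equation}\label{iso}
\PP(g\in S)\,\PP(\dist(g,S)\ge t)\le e^{-t^2/4}.
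\end{equation}
By \eqref{model}, each $W_j$ is an $n^{-1/2}$-Lipschitz function of $g=(g_{a,j})$, even in Hilbert--Schmidt norm.

\begin{proof}[Proof of Theorem \ref{gauss}]
i) Let $|\lambda|\le K_1$ and $\dist(\lambda,\spec X^\sq)\ge\eps$, and take $h$ from Lemma \ref{needle}. Every $\Psi(s^\alpha)$ has the same spectrum as $X^\sq$. So \eqref{proj} and Lemma \ref{der}, with $L=1$ and $R=3$, give $\|h(\Psi)\|^\sq_{C_1q}\le6q$. By Theorem \ref{comp},
\[
\E\Tr h(X)\le N\|h(\Psi)\|_{C_1q}\le6qNe^{Cq^2/n}.
\]
Markov's inequality yields
\[
\PP\big(\dist(\lambda,\spec X)\le\eps/4\big)\le CqN\exp(Cq^2/n-cq\eps).
\]
Choose $q=c'n\eps$ with $c'$ small; then $q\ge1$ by \eqref{large}, and the exponent is at most $-cn\eps^2$. On $\mathcal G$ we have $\spec X\subset[-K_1,K_1]$. A union bound over an $\eps/4$-net of the set of such $\lambda$, with at most $C/\eps$ points, proves i).

ii) Fix $\lambda\in\spec X^\sq$. Let $S$ be the event that $\mathcal G$ holds and $\dist(\lambda,\spec X)<\eps$. We first bound $\PP(S)$ from below.

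Let $d=\lceil K\log n\rceil$, and let $q=c_1\sqrt n$ with $c_1$ chosen below. As $n$ is large, $q\ge d$. Take $h$ from Lemma \ref{needle} and the monomial $w$ from Proposition \ref{mass}, and put $Q=w^*h(\Psi)w$. Since $64^{-d}\eps^{12}\ge n^{-C}$, these two results give
\begin{equation}\label{low}
\|\bE Q(s)\|\ge n^{-C}e^{cq\eps}.
\end{equation}
We have $\|\partial_\bj w\|_y\le R^dd^m/m!$, and likewise for $w^*$. By the Leibniz rule and Lemma \ref{der}, with $C_2=C_1+2$,
\[
\|\partial_\bj Q\|_y\le6qLR^{2d}e^{Kq(R-3)}\frac{(C_2q)^m}{m!}.
\]
We apply this to $y=(W^\alpha)$, distinguishing three cases.
\begin{itemize}
\item If $R=3$ and no $\Psi(W^\alpha)$ has an eigenvalue in $(\lambda-\eps,\lambda+\eps)$, we may take $L=1$.
\item If $R=3$ and there is such an eigenvalue, we may take $L=(1+\eps)^q\le e^{q\eps}$, by Lemma \ref{needle} b) at $t=\lambda\pm\eps$. This case has probability at most $(m+1)\PP(S)$.
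\item If $R>3$, Lemma \ref{needle} b) at $t=\lambda+\eps$ allows $L=(2+K_1+\psi(R))^q\le e^{CqR}$. Here \eqref{tail} applies, because $Cq\le n/16$.
\end{itemize}
Using $m+1\le2^m$ and \eqref{large}, we obtain
\begin{equation}\label{up}
\|Q\|_{2C_2q}\le n^C\big(1+e^{q\eps}\PP(S)\big).
\end{equation}
Fix $c_1\le1$ so small that $\cosh(2rC_2^2c_1^2)\le3/2$. Then Theorem \ref{comp} gives
\[
\|\bE Q(s)\|\le\|Q\|^\sq_{2C_2q}\le2\|Q\|_{2C_2q}.
\]
With \eqref{low} and \eqref{up} this becomes $e^{cq\eps}\le n^C(1+e^{q\eps}\PP(S))$. If $\sqrt n\,\eps/\log n$ exceeds a large constant, the left-hand side is at least $2n^C$. Hence $\PP(S)\ge e^{-\sqrt n\eps}$.

By \eqref{iso} and \eqref{large}, $g$ lies within $\sqrt n\,\eps$ of $S$, except with probability $e^{\sqrt n\eps-n\eps^2/4}\le e^{-n\eps^2/8}$. If in addition $\mathcal G$ holds, the Lipschitz property of $\Psi$ gives $\dist(\lambda,\spec X)\le C\eps$. A union bound over an $\eps$-net of $\spec X^\sq$ proves ii).

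iii) On $\mathcal G$, the function $N_i^{-1}\Tr(P_iX)$ of $g$ is bounded by $K_1$ and $Cn^{-1/2}$-Lipschitz. Extend it to all $g$ with the same two bounds. By \eqref{tail}, this changes its mean by at most $CNe^{-n/4}\le\eps$. Now use Gaussian concentration, \eqref{mean}, the identity $\bF(X^\sq)=\bF(\bE X^\sq)$, and a union bound over $i$.
\end{proof}

\subsection{Haar Unitary Matrices}

Collins and Male \cite{CM} pass from Gaussian to Haar matrices by giving them the same eigenvectors. Their coupling uses the distribution function of the semicircle law, which is not analytic at the edges. Admissibility calls for entire functions, so we apply their idea to a product of two exponentials.

For a standard semicircular $s$ we have $\tau(e^{its})=J_1(2t)/t$, where $J_1$ is the Bessel function. Let $2\kappa=3.83\ldots$ be the first positive zero of $J_1$. Since $|J_1|\le1$,
\begin{equation}\label{bessel}
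\tau(e^{i\kappa s})=0,\qquad|\tau(e^{2i\kappa s})|\le1/3 .
\end{equation}
If $s',s''$ are free standard semicirculars, then $e^{i\kappa s'}e^{i\kappa s''}$ is a Haar unitary, because its positive powers are alternating products of centered elements.

\begin{lemma}\label{couple}
There are absolute constants $c,C,C_0$ such that the following holds for $\eps\in(0,1]$ and $M\eps^2\ge C_0$. A pair $G,G'$ of independent GUE matrices of size $M$ can be coupled with a Haar unitary matrix $U$ so that
\[
\PP\big(\|U-e^{i\kappa G}e^{i\kappa G'}\|>C\eps\big)\le C\eps^{-1}e^{-cM\eps^2}.
\]
\end{lemma}

\begin{proof}
Write $A=e^{i\kappa G}$, $B=e^{i\kappa G'}$, $V=AB$ and $\tr=M^{-1}\Tr$. Put $y_{l,m}=\tr(A^lV^m)$ and $y'_m=\tr(BV^m)$. Exchanging $A$ and $B$ shows that $y'_m$ has the law of $y_{1,m}$. The map $G\mapsto e^{i\kappa G}$ is $\kappa$-Lipschitz in Hilbert--Schmidt norm. So $y_{l,m}$ is a $\kappa(l+2m)/M$-Lipschitz function of the underlying standard Gaussians.

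Fix an integer $1\le L\le\lceil1/\eps\rceil$. For $l+m\le L$, the standard deviation of $y_{l,m}$ is at most $\delta:=CL/M$. Apply \eqref{mean}, with one block, to the Taylor polynomials of $e^{i\kappa Z}$ and $e^{2i\kappa Z}$, and pass to the limit. By \eqref{bessel}, after enlarging $C$ and then $C_0$, we have
\[
|\E\tr A|\le\delta,\qquad|\E\tr A^2|\le1/2,\qquad36L\delta\le1 .
\]

For Hermitian $H$, the substitution $A\mapsto e^{itH}Ae^{-itH}$ does not change $\E\Tr(HA^lV^m)$. Differentiate at $t=0$ and sum over an orthonormal basis of Hermitian matrices $H$. For $m\ge1$ this gives
\begin{equation}\label{SD}
\E y_{l,m}=\sum_{j=0}^{m-1}\E[y_{l+1,j}\,y'_{m-1-j}]-\sum_{j=1}^{m-1}\E[y_{l,j}\,y_{0,m-j}].
\end{equation}
We show by induction on $m\ge1$ that, for $l+m\le L$, the quantity $|\E y_{l,m}|$ is at most $\delta$ if $l\le1$ and at most $2\delta$ otherwise. By the induction hypothesis and the bound on $\E\tr A$, we have $|\E y'_{m-1}|\le\delta$, and every factor on the right of \eqref{SD} except $y_{l+1,0}$ has $L^2$-norm at most $3\delta$. Therefore
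\[
|\E y_{l,m}|\le|\E\tr A^{l+1}|\,\delta+\delta^2+18(m-1)\delta^2\le\big(|\E\tr A^{l+1}|+\tfrac12\big)\delta,
\]
which completes the induction. Taking $l=0$ and $L=m$, we get $|\E\tr V^m|\le Cm/M\le m\eps^2$ for $1\le m\le\lceil1/\eps\rceil$. By Gaussian concentration,
\[
\PP\big(|\tr V^m|>2m\eps^2\big)\le4e^{-cM^2\eps^4}\le4e^{-cM\eps^2}.
\]
The same bound holds for $U$. Indeed $\E\tr U^m=0$, the function $\tr U^m$ is $m/\sqrt M$-Lipschitz in Hilbert--Schmidt norm, and a real $1$-Lipschitz function of $U$ exceeds its mean by $t$ with probability at most $e^{-Mt^2/12}$ \cite{MM}.

The Erd\H os--Tur\'an inequality \cite[Chapter 1]{Mo} states that a probability measure $\mu$ on the circle differs from the uniform measure, on any arc, by at most $C(L^{-1}+\sum_{m=1}^L|\hat\mu(m)|/m)$. Take $L=\lceil1/\eps\rceil$ and order eigenvalues by their arguments in $[0,2\pi)$. Outside an event of probability $C\eps^{-1}e^{-cM\eps^2}$, the $j$-th eigenvalues of $U$ and of $V$ are then within $C\eps$ of $e^{2\pi ij/M}$, for all $j$.

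The laws of $U$ and $V$ are invariant under unitary conjugation. So we may realize both by conjugating their diagonal matrices of ordered eigenvalues with the same independent Haar unitary. Finally we sample $(G,G')$ from its conditional law given $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{couple} independently to each block of each $U_j$. We obtain block GUE matrices $W_j',W_j''$, independent of each other and of $W_1,\dots,W_r$, such that
\[
\max_j\|U_j-e^{i\kappa W_j'}e^{i\kappa W_j''}\|\le C\eps
\]
except with probability $Ck\eps^{-1}e^{-cn\eps^2}$. On the free side we may take $u_j=e^{i\kappa s_j'}e^{i\kappa s_j''}$, where $(s_j,s_j',s_j'')_j$ is a free semicircular family. This does not change the joint distribution of the $u_j$, the $s_j$ and $M_N$. Hence it changes neither $\spec X^\sq$ nor $\bF(X^\sq)$.

Let $f$ be the Taylor polynomial of $e^{i\kappa z}$ of degree $\lceil\log n\rceil$. Its error on $[-3,3]$ is at most $e^{3\kappa e}/n$. In $p$, insert the matrices $A_j$, and replace the $j$-th unitary variable by $f(Z_j')f(Z_j'')$ and its adjoint by the adjoint polynomial. The result is a self-adjoint polynomial $\Psi$ in $3r$ variables. It is $K$-admissible and has degree at most $K\log n$, with $K$ depending only on $p$. Moreover
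\[
\|X^\sq-\Psi(s,s',s'')\|\le C/n,\qquad\|X-\Psi(W,W',W'')\|\le C\eps,
\]
the latter except with probability $CN^2e^{-cn\eps^2}$. Spectra of self-adjoint elements, in Hausdorff distance, and the map $\bF$ are $1$-Lipschitz in operator norm. So all three assertions follow from Theorem \ref{gauss}.
\end{proof}

\appendix

\section{A Lower Bound for the Spectral Mass}

\subsection{Introduction}

To find an eigenvalue near a point of the free spectrum, we need to know that this point carries some mass. Estimates of Haagerup type, such as the ultracontractive bounds used in \cite{BCSvH}, lose a power of $N$. That would be too much when $N$ is nearly exponential in $n$. We avoid the loss by measuring mass with the matrix-valued expectation $\bE$, after conjugation by a monomial.

\begin{proposition}\label{mass}
Let $\Psi$ be self-adjoint and $K$-admissible, of degree at most $d$, where $d\ge1$ is an integer. Let $x=\Psi(s)$, $\lambda\in\spec x$ and $\eps\in(0,1]$, and let $\Pi$ be the spectral projection of $x$ for $[\lambda-\eps/4,\lambda+\eps/4]$. Then there is a normalized monomial $w$ of degree at most $d$ with
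\[
\|\bE(w(s)^*\Pi w(s))\|\ge c\,64^{-d}\eps^{12},
\]
where $c$ depends only on $K$.
\end{proposition}

The proof uses the right annihilation operators as a dual system in the sense of Voiculescu \cite{Vo98}.

\subsection{Proof of Proposition \ref{mass}}

Let $\mathcal F$ be the full Fock space over the letters $b=(a,j)$, with left and right creation operators $\ell_b$ and $\varrho_b$, and realize $\sigma_b=\ell_b+\ell_b^*$. On $\C^N\otimes\mathcal F$, let $\cN$ be the operator giving the word length, or \emph{level}, and let $\Omega$ be the projection onto level $0$. Then
\begin{equation}\label{fock}
\|y\Omega\|^2=\|\bE(y^*y)\|,\qquad\sum_b\varrho_b\varrho_b^*=1-\Omega,\qquad[\varrho^*_{(a,j)},s_{j'}]=\delta_{jj'}\,\Omega H_a\Omega .
\end{equation}
Fix $0<\eta\le1/d$.

\emph{Step 1. There is a unit vector $\xi$ in the levels below $C/\eta$ with $\|(x-\lambda)\xi\|\le C\eta$.}

Take a unit vector $\xi'$ with $\|(x-\lambda)\xi'\|\le\eta$. Each $s_j$ is the sum of the isometry $\sum_aH_a\otimes\ell_{(a,j)}$, which raises the level by one, and its adjoint. Hence $\|e^{-it\cN}xe^{it\cN}-x\|\le C|t|$. Let $\chi:\mathbb Z\to\R$ be the multiple of $(\lceil1/\eta\rceil-|\cdot|)_+$ with $\sum\chi^2=1$, and put $\xi_l=\chi(\cN-l)\xi'$. Then $\sum_l\|\xi_l\|^2=1$, and Parseval's identity gives
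\begin{align*}
\sum_{l\in\mathbb Z}\|(x-\lambda)\xi_l\|^2&=\frac1{2\pi}\int_{-\pi}^\pi|\hat\chi(t)|^2\|(x-\lambda)e^{it\cN}\xi'\|^2dt\\
&\le2\eta^2+C\sum_l|\chi(l+1)-\chi(l)|^2\le C\eta^2 .
\end{align*}
So some $\xi_l\ne0$ satisfies $\|(x-\lambda)\xi_l\|\le C\eta\|\xi_l\|$. It occupies at most $2\lceil1/\eta\rceil$ consecutive levels. Let $l_0$ be the lowest one. If $l_0\le d$, we normalize $\xi_l$ and are done.

Otherwise write $\xi_l=\sum_v\varrho_v\xi^v$, where $\varrho_v$ runs over the products of $l_0-d$ right creation operators. Each $\xi^v$ lies in the levels from $d$ to $d+2\lceil1/\eta\rceil$. By \eqref{fock}, $s_j$ commutes with $\varrho_b$ on vectors orthogonal to level $0$. As $\deg\Psi\le d$, it follows that $x\varrho_v\xi^v=\varrho_vx\xi^v$. The $\varrho_v$ are isometries with orthogonal ranges. Therefore some $\xi^v\neq0$ satisfies the same inequality as $\xi_l$, and we normalize it.

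\emph{Step 2. Let $G=(\lambda+i\eta-x)^{-1}$, and let $\mu$ be the supremum of $\|G^2w(s)\Omega\|$ over the normalized monomials of degree at most $d$. Then $\mu^2\ge c/\eta$.}

Since $G$ is normal and $\|G^{-1}\|\le C$, we have $1\le C\mu$, and for $i=1,2$ and all these $w$,
\[
\|G^iw(s)\Omega\|\le C\mu,\qquad\|\Omega w(s)G^i\|\le C\mu .
\]
The map $\Theta(y)=\sum_b\varrho_by\varrho_b^*$ is a contraction, and
\[
G^2-\Theta(G^2)=\Omega G^2+\sum_b\varrho_b\big(G^2[\varrho_b^*,x]G+G[\varrho_b^*,x]G^2\big).
\]
By \eqref{fock}, $[\varrho_{(a,j)}^*,x]$ is the sum of the terms $a_w\,w'(s)\Omega H_a\Omega w''(s)$, over all monomials $w$ of $\Psi$ and all factorizations $w=w'Z_jw''$. Summed over $j$ as well, the moduli of their coefficients add up to $\psi'(1)\le C$. Since $\sum_aH_a^2=1$, we have $\|\sum_a\varrho_{(a,j)}y'H_ay''\|\le\|y'\|\|y''\|$ for all bounded $y',y''$. It follows that
\[
\|G^2-\Theta(G^2)\|\le C\mu^2,\qquad\text{and so}\qquad\|G^2-\Theta^l(G^2)\|\le Cl\mu^2 .
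\]
For a suitable $l\le C/\eta$, the operator $\Theta^l(G^2)$ annihilates the vector $\xi$ of Step 1. Thus $\|G^2\xi\|\le C\mu^2/\eta$. On the other hand, Jensen's inequality for the spectral measure of $\xi$ gives
\[
\|G^2\xi\|\ge\big(\|(x-\lambda)\xi\|^2+\eta^2\big)^{-1}\ge c\eta^{-2}.
\]
Hence $\mu^2\ge c/\eta$.

\emph{Step 3. Conclusion.}

We have $|G|^4\le(4/\eps)^4+\eta^{-4}\Pi$ and $\|w(s)\|\le2^d$. By Step 2 there is a constant $c_0\in(0,1]$, independent of $\eta$, such that for some $w$
\[
\frac{c_0}\eta\le\|G^2w(s)\Omega\|^2\le4^d(4/\eps)^4+\eta^{-4}\|\bE(w(s)^*\Pi w(s))\| .
\]
Choose $\eta=\frac12c_04^{-d}(\eps/4)^4$, which is at most $1/d$. Then $\|\bE(w(s)^*\Pi w(s))\|\ge c_0\eta^3/2$, as required. \qed

\begin{thebibliography}{99}

\bibitem{AA} A. Abdesselam and G. W. Anderson, \emph{Counting colored planar maps free-probabilistically}, arXiv:1203.3185.

\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel, \emph{Matrix concentration inequalities and free probability}, Invent. Math. 234 (2023).

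\bibitem{BCSvH} A. S. Bandeira, G. Cipolloni, D. Schr\"oder and R. van Handel, \emph{Matrix concentration inequalities and free probability II}, arXiv:2406.11453.

\bibitem{BKNPW} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and R. Wang, \emph{Matrix concentration and equivalent operators on Fock spaces}, arXiv:2610.01982.

\bibitem{Be} F. Benaych-Georges, \emph{Rectangular random matrices, related convolution}, Probab. Theory Related Fields 144 (2009).

\bibitem{CGvH} C.-F. Chen, J. Garza-Vargas and R. van Handel, \emph{A new approach to strong convergence II. The classical ensembles}, arXiv:2412.00593.

\bibitem{CL} M. Cohn and A. Lempel, \emph{Cycle decomposition by disjoint transpositions}, J. Combin. Theory Ser. A 13 (1972).

\bibitem{CM} B. Collins and C. Male, \emph{The strong asymptotic freeness of Haar and deterministic matrices}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

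\bibitem{Fa} W. G. Faris, \emph{The fundamental theorem of calculus for a matroid}, J. Math. Phys. 53 (2012).

\bibitem{HT03} U. Haagerup and S. Thorbj\o rnsen, \emph{Random matrices with complex Gaussian entries}, Expo. Math. 21 (2003).

\bibitem{HT05} U. Haagerup and S. Thorbj\o rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group}, Ann. of Math. 162 (2005).

\bibitem{Je} D. Jekel, \emph{Combinatorial aspects of Parraud's asymptotic expansion for GUE matrices}, arXiv:2402.08024.

\bibitem{JLNP} D. Jekel, Y. Lee, B. Nelson and J. Pi, \emph{Strong convergence to operator-valued semicirculars}, arXiv:2506.19940.

\bibitem{Le} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.

\bibitem{Ma} B. Maurey, \emph{Some deviation inequalities}, Geom. Funct. Anal. 1 (1991).

\bibitem{MM} E. Meckes and M. Meckes, \emph{Spectral measures of powers of random matrices}, Electron. Commun. Probab. 18 (2013).

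\bibitem{Mo} H. L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, Amer. Math. Soc., 1994.

\bibitem{NSS} A. Nica, D. Shlyakhtenko and R. Speicher, \emph{Operator-valued distributions. I. Characterizations of freeness}, Int. Math. Res. Not. (2002).

\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge Univ. Press, 2006.

\bibitem{Pa1} F. Parraud, \emph{Asymptotic expansion of smooth functions in polynomials in deterministic matrices and iid GUE matrices}, arXiv:2011.04146.

\bibitem{Pa2} F. Parraud, \emph{Asymptotic expansion of smooth functions in deterministic and iid Haar unitary matrices, and application to tensor products of matrices}, arXiv:2302.02943.

\bibitem{SV} R. Speicher and C. Vargas, \emph{Free deterministic equivalents, rectangular random matrix models, and operator-valued free probability theory}, with an appendix by T. Mai, arXiv:1110.1237.

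\bibitem{Vo91} D. Voiculescu, \emph{Limit laws for random matrices and free products}, Invent. Math. 104 (1991).

\bibitem{Vo98} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory V}, Invent. Math. 132 (1998).

\end{thebibliography}

\end{document}
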